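\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\rk}{\operatorname{rk}}
\title{Coarse separation and splittings in virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely presented group that virtually embeds into a right-angled Artin group. In this article, we prove that a family of subexponential growth can coarsely separate $G$ exactly when $G$ virtually splits over an abelian subgroup. The slowest possible growth of such a family is then $r^n$, where $n$ is the least rank of such a subgroup. We also determine which graph products of finitely generated groups are coarsely separable by a family of subexponential growth. This answers a question and proves a conjecture of Bensaid, Genevois and Tessera.
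\end{abstract}

\tableofcontents

\section{Introduction}

A splitting of a finitely generated group is visible in its Cayley graph, which a neighbourhood of the edge group cuts into several deep pieces. Recovering a splitting from a separating set is much harder. Stallings \cite{Sta} did so for finite sets, Papasoglu \cite{Pap} for quasi-lines in finitely presented groups, and Dunwoody and Swenson \cite{DS} for virtually polycyclic codimension-one subgroups, with a short list of exceptions in the last two cases.

Bensaid, Genevois and Tessera \cite{BGT24} proposed to assume nothing about the separating sets except that they grow slowly; see \S\ref{sec:prelim} for the definitions. In \cite{BGTraag}, they show that a family of subexponential growth can coarsely separate a right-angled Artin group $A(\Gamma)$ exactly when $A(\Gamma)$ splits over an abelian subgroup, that is, when $\Gamma$ is a clique or has a separating clique. Their proof relies on an analogous theorem for hyperbolic groups \cite{BGThyp}. They ask what happens for cocompact special groups, and already for right-angled Coxeter groups (\cite[Question~1.8]{BGTraag}, \cite[Question~1.4]{BGThyp}).

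We answer this question in a larger class, and with the optimal bound on the growth. Call a group \emph{virtually special} if it has a finite-index subgroup that embeds into $A(\Gamma)$ for some finite graph $\Gamma$. No cocompactness is required, and the embedding may be distorted. Examples include cocompact special groups \cite{HW08}, all finitely generated Coxeter groups \cite{HW10}, and Bestvina--Brady groups.

\begin{thm}\label{thm:main}
For a finitely presented virtually special group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is coarsely separable by a family of subexponential growth;
\item[(ii)] $G$ has an abelian codimension-one subgroup;
\item[(iii)] a finite-index subgroup of $G$ splits over an abelian subgroup.
\end{itemize}
Suppose that they hold, and let $n$ be the least rank of an abelian subgroup as in (iii). Then every coarsely separating family $\mathcal Z$ of subexponential growth satisfies $V_{\mathcal Z}(r)\geq cr^n$ for some $c>0$ and all $r$, and $G$ is coarsely separated by a subset whose growth is of order $r^n$.
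\end{thm}

Hyperbolic triangle groups show that passing to a finite-index subgroup in (iii) is necessary. The theorem provides a numerical quasi-isometry invariant.

\begin{cor}\label{cor:QI}
Let $G$ and $H$ be quasi-isometric finitely presented virtually special groups. If $G$ virtually splits over $\Z^n$, then $H$ virtually splits over $\Z^k$ for some $k\leq n$.
\end{cor}

For $A(\Gamma)$ with $\Gamma$ not complete, the least rank is the least size of a separating clique \cite{Zar}; see \cite{BGTvirt} for all the possible ranks in that case.

Our second result concerns graph products. Let $\Gamma$ be a finite graph and let $\mathcal G=\{G_v\mid v\in V(\Gamma)\}$ be a collection of non-trivial finitely generated groups. An induced subgraph $\Lambda\leq\Gamma$, possibly empty, is \emph{small} if the subgroup $\langle\Lambda\rangle$ of the graph product $\Gamma\mathcal G$ has subexponential growth. Equivalently, $\Lambda$ is a join of single vertices labelled by groups of subexponential growth and of pairs of non-adjacent vertices both labelled by $\Z_2$.

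\begin{thm}\label{thm:GP}
The group $\Gamma\mathcal G$ is coarsely separable by a family of subexponential growth exactly in the following cases:
\begin{itemize}
\item[(a)] $\Gamma$ is small and $\Gamma\mathcal G$ is infinite;
\item[(b)] $\Gamma$ is separated by a small subgraph;
\item[(c)] $\Gamma$ is the join of a small subgraph and of a vertex $v$ such that $G_v$ is coarsely separable by a family of subexponential growth.
\end{itemize}
\end{thm}

When the vertex groups are infinite and virtually nilpotent, small means complete, so Theorem~\ref{thm:GP} proves \cite[Conjecture~1.7]{BGTraag}. When they are finite, it gives an explicit criterion, which was known for graphs without induced squares \cite[Theorem~1.10]{BGThyp}. For instance, an infinite right-angled Coxeter group is coarsely separable by a family of subexponential growth exactly when it is virtually abelian or some separating subgraph generates a virtually abelian group. Blot and Salo \cite{BS} recently characterised amenable splittings of graph products of infinite groups through a different geometric property, which, as they point out, is not directly comparable with the one in the conjecture.

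The proofs use neither the main theorem of \cite{BGTraag} nor that of \cite{BGThyp}. The idea is to turn an arbitrary separating set into a periodic one, with the help of three ingredients.

\textbf{Ingredient 1: Balanced cuts.} A separating family of subexponential growth yields a partition of $G$ into two large parts with a slowly growing boundary. In \S\ref{sec:cuts}, we smooth this partition by a majority vote. Afterwards, both parts look large from every point of the boundary, and this persists in limits of translates. The averaging is close in spirit to the persistent families of \cite{BGT24}.

\textbf{Ingredient 2: Finite pieces are shallow.} A subgroup of a right-angled Artin group acts on trees, which divide it into halfspaces. If the boundary of a balanced cut has finite intersection with a halfspace, then it only enters this halfspace to a bounded depth (Proposition~\ref{prop:cap}). This is a relative version of the accessibility argument that Shepherd \cite{She} and Mihalik--Shepherd \cite{MS} use to produce one-ended halfspaces.

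\textbf{Ingredient 3: Recurrence.} As in Plante's work on foliations \cite{Pla}, subexponential growth provides an invariant measure on the limits of translates of a cut. The mass transport principle \cite{BLPS} then yields many walls on which a typical limit leaves the same finite pattern.

\textbf{Recipe.} We first confine the boundary of the cut near a subgroup $P$ which, modulo a central subgroup $N$, embeds into a directly indecomposable right-angled Artin group. Applied modulo $N$, the three ingredients give an element $g\in P$ that carries one wall to another and matches the patterns on them. Repeating the part of the cut that lies between these walls shows that $N\times\langle g\rangle$ has codimension one. (Periodic cuts also play a central role in Wilton's work on cubulated hyperbolic groups \cite{Wil}.) Theorem~\ref{thm:GP} is then obtained by changing the vertex groups until Theorem~\ref{thm:main} applies.

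\paragraph{Discussion.} Finite presentability is used to obtain connected walls and to get the sharp exponent. We do not know whether the equivalence in Theorem~\ref{thm:main} holds for all finitely generated virtually special groups. The following case of \cite[Question~1.2]{BGThyp} is also left open.

\begin{question}
If a finitely presented group is coarsely separable by a family of subexponential growth, does it virtually split over a subgroup of subexponential growth?
\end{question}

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finitely generated group, acting on the left on its Cayley graph $X$. We write $|g|$ for the word length, $B(x,r)$ for closed balls and $Z^{+r}$ for neighbourhoods. For two non-decreasing functions, $f\preceq g$ means that $f(r)\leq cg(cr+c)$ for some constant $c$. Splittings are always non-trivial.

\begin{definition}[\cite{BGT24}]
A family $\mathcal Z$ of subsets of $G$ \emph{coarsely separates} $G$ if, for some $L\geq0$ and every $R\geq0$, there is $Z\in\mathcal Z$ such that two distinct components of $X\setminus Z^{+L}$ contain points at distance at least $R$ from $Z$. Its \emph{growth} is
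$$V_{\mathcal Z}(r):=\sup\{|Z\cap B(x,r)| : Z\in\mathcal Z,\ x\in G\},$$
and it is \emph{subexponential} if $\log V_{\mathcal Z}(r)=o(r)$.
\end{definition}

Requiring $x\in Z$, as in \cite{BGTraag}, gives an equivalent function. A quasi-isometry sends a coarsely separating family to a coarsely separating family of equivalent growth.

Given $H\leq G$, a set of vertices or edges of $X$ is \emph{$H$-finite} if it lies in finitely many $H$-orbits. For $C\subset G$, let $\delta C$ be the set of edges with exactly one endpoint in $C$, and let $\partial C$ be the set of endpoints of these edges. The subgroup $H$ has \emph{codimension one} if there is an $H$-invariant set $C$ such that $\partial C$ is $H$-finite while $C$ and $G\setminus C$ are not. Such a subgroup coarsely separates $G$. The edge group of a splitting of a finite-index subgroup of $G$ has codimension one in $G$.

The next lemma is a case of \cite[Theorem~1.5]{BGT24}.

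\begin{lemma}\label{lem:euclid}
If $\mathcal Z$ coarsely separates $\Z^m$, then $r^{m-1}\preceq V_{\mathcal Z}$.
\end{lemma}

\begin{proof}
For every $r\geq3$, some component $C$ of some $\Z^m\setminus Z^{+L}$ contains a cube of side $r$ and misses another one. Sliding the first cube to the second, we find a cube in which $C$ has density between $1/3$ and $2/3$. By the isoperimetric inequality, this cube contains at least $cr^{m-1}$ edges of $\delta C$, where $c=c(m)>0$.
\end{proof}

A \emph{parabolic subgroup} of $A(\Gamma)$ is a conjugate of $A(\Delta)$ for an induced subgraph $\Delta\leq\Gamma$. It is a retract of $A(\Gamma)$, and its \emph{rank} is $|V(\Delta)|$. We use the following facts.
\begin{itemize}
\item[(R1)] $A(\Gamma)$ is torsion-free, and two non-commuting elements generate a free group of rank two \cite{Bau}. Hence solvable subgroups are abelian, and an abelian normal subgroup of any $P\leq A(\Gamma)$ is central in $P$.
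\item[(R2)] Abelian subgroups are finitely generated. They are virtual retracts, hence undistorted and separable \cite{Min}.
\item[(R3)] An intersection of parabolic subgroups is parabolic, and a proper inclusion of parabolic subgroups strictly increases the rank. The normaliser of $A(\Delta)$ is $A(\Delta\cup\link(\Delta))$ \cite[\S3]{AM}. So, if $\Gamma$ is not a join, the normaliser of a non-trivial proper parabolic subgroup is a proper parabolic subgroup.
\end{itemize}

We also need two classical theorems. Two subsets of a set are \emph{nested} if one of the four intersections formed from them and their complements is empty.

\begin{thm}[{\cite[Theorem~4.1]{Sco}}]\label{thm:scott}
If a finitely generated group has a finitely generated separable subgroup $H$ of codimension one, then it has a finite-index subgroup that splits over $H$.
\end{thm}

\begin{thm}[{\cite[Theorem~II.2.20]{DD}}]\label{thm:DD}
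In a connected graph, not necessarily locally finite, the Boolean algebra of sets of vertices with finite coboundary is generated by a nested family that is invariant under all automorphisms of the graph.
\end{thm}

\section{Coarse separation and balanced cuts}\label{sec:cuts}

In this section, $G$ is any finitely generated group. Fix a \emph{gauge}, that is, a non-decreasing function $\sigma\geq1$ with $\log\sigma(r)=o(r)$.

\begin{definition}
A set $Z\subset G$ is \emph{thin} if $V_{\{Z\}}\preceq\sigma$. A \emph{cut} is a set $C\subset G$ such that $\partial C$ is thin. It is \emph{essential} if neither $C$ nor $G\setminus C$ is thin.
\end{definition}

Thin sets are stable under subsets, finite unions, neighbourhoods, and left and right translations. Cuts form a Boolean algebra. If $C$ is a cut and $g\in G$, then $C\triangle Cg\subset(\partial C)^{+|g|}$ is thin. The following statement will allow us to forget about families.

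\begin{prop}\label{prop:dictionary}
The boundary of an essential cut coarsely separates $G$. Conversely, if $G$ has exponential growth and is coarsely separated by a family $\mathcal Z$ with $V_{\mathcal Z}\preceq\sigma$, then $G$ has an essential cut.
\end{prop}

A \emph{spray} is a sequence of finite sets $\Theta_k\subset G$, $k\geq1$, such that $|\Theta_k|\geq2^{2^k}$ and $\Theta_k\subset B(1,c2^k)$ for some constant $c$. Every finitely generated subgroup of exponential growth contains a spray. Given a spray, let $w_k\in\Theta_k$ be independent uniform random elements, and set $g_k:=w_1\cdots w_k$. For a cut $C$, define
$$h_C(x):=\lim_{k\to\infty}\mathbb P(xg_k\in C).$$

\begin{lemma}\label{lem:h}
Fix a function $\tau\preceq\sigma$.
\begin{itemize}
\item[(a)] The limit exists, uniformly in $x\in G$ and in the cuts $C$ with $V_{\{\partial C\}}\leq\tau$. In particular, there is $R$ such that, for these cuts, $|h_C(x)-\mathbf 1_C(x)|<1/2$ whenever $d(x,\partial C)\geq R$.
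\item[(b)] We have $h_{gC}(gx)=h_C(x)$, and $h_C=h_{C'}$ whenever $C\triangle C'$ is thin.
\item[(c)] If $t$ centralises the spray, then $h_C(xt)=h_C(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V_{\{Z\}}\leq\tau$ and $|p|\leq c2^{k+1}$. Conditionally on $w_1,\dots,w_{k-1}$, the point $xg_kp$ is uniform in a subset of $B(x,c2^{k+2})$ of cardinality $|\Theta_k|$. So
\begin{equation}\label{eq:hit}
\mathbb P(xg_kp\in Z)\leq\tau(c2^{k+2})\,2^{-2^k}.
\end{equation}
If exactly one of $xg_k$ and $xg_{k+1}$ lies in $C$, then $xg_kp\in\partial C$ for some proper prefix $p$ of a chosen geodesic word for $w_{k+1}$. Conditioning on $w_{k+1}$, we see that this has probability at most $c2^{k+1}\tau(c2^{k+2})2^{-2^k}$. This bound is summable, which gives the uniform convergence. For the second part of (a), fix a large $k$ and take $R>c2^{k+1}$.

By \eqref{eq:hit}, the probability that $xg_k$ lies in a given thin set tends to zero. This gives (b). It also gives (c), since $xtg_k=xg_kt$ and $C\triangle Ct^{-1}$ is thin.
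\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dictionary}]
If $C$ is essential, then no neighbourhood of $\partial C$ contains $C$ or its complement, so $\partial C$ coarsely separates $G$. Conversely, the components of the graphs $X\setminus Z^{+L}$, $Z\in\mathcal Z$, are cuts whose boundaries have a common growth bound. By Lemma~\ref{lem:h}(a), one of them satisfies $h_C(x)>1/2>h_C(y)$ for some $x,y$. By Lemma~\ref{lem:h}(b), it is essential.
\end{proof}

\begin{definition}
A cut $C$ is \emph{balanced} if $h_C\geq1/2$ on $C$ and $h_C\leq1/2$ on $G\setminus C$. For any cut $C$, we set $C^\circ:=\{x\in G\mid h_C(x)>1/2\}$.
\end{definition}

By Lemma~\ref{lem:h}, the set $C^\circ$ differs from $C$ only in a neighbourhood of $\partial C$. So $h_{C^\circ}=h_C$, and $C^\circ$ is a balanced cut. It only depends on $C$ modulo thin sets, and $(gC)^\circ=gC^\circ$. The lemma also shows that a balanced cut other than $\emptyset$ and $G$ is essential, and that a pointwise limit of translates of a balanced cut is a balanced cut.

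We conclude with a variant of \cite[Theorem~1.3]{BGT24}.

\begin{lemma}\label{lem:product}
Let $P\leq G$ have two commuting normal subgroups $K_1,K_2$, each containing a finitely generated subgroup of exponential growth. For every cut $C$, either $P\cap C$ or $P\setminus C$ is thin.
\end{lemma}

\begin{proof}
Take a spray in $K_1$. By Lemma~\ref{lem:h}(c), the set $M:=P\cap C^\circ$ is a union of cosets of $K_2$. For $p\in P$, the set $M\triangle Mp$ is then a thin union of cosets of $K_2$, so it is empty. Hence $M=\emptyset$ or $M=P$.
\end{proof}

\section{Coarse separation in special groups}

The heart of the article is the following theorem, from which Theorem~\ref{thm:main} is deduced in \S\ref{sec:mainproof}.

\begin{thm}\label{thm:closing}
Let $G$ be a finitely presented subgroup of a right-angled Artin group and let $\sigma$ be a gauge. If $G$ is coarsely separated by a family $\mathcal Z$ with $V_{\mathcal Z}\preceq\sigma$, then $G$ has a thin subgroup of codimension one.
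\end{thm}

By (R1) and (R2), the thin subgroups of $G$ are exactly the abelian subgroups whose rank $n$ satisfies $r^n\preceq\sigma$. If $G$ is abelian, the theorem follows from Lemma~\ref{lem:euclid}. Otherwise $G$ has exponential growth, so it has an essential cut. Until the end of \S\ref{sec:closing}, we assume for contradiction that
\begin{equation}\tag{H}\label{H}
\text{no thin subgroup of $G$ has codimension one.}
\end{equation}

\subsection{Reduction to an irreducible graph}

\begin{lemma}\label{lem:restrict}
Let $C$ be an essential cut whose boundary is $P$-finite, where $P\leq G$. Then:
\begin{itemize}
\item[(a)] neither $P\cap C$ nor $P\setminus C$ is thin;
\item[(b)] $P$ is not abelian;
\item[(c)] $C\triangle tC$ is thin for every $t$ in the centre of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be a $P$-invariant $P$-finite subgraph containing $\delta C$. Call \emph{pieces} the components of the graph obtained from $X$ by deleting the edges of $D$. Every piece $Y$ meets $D$. So there are finitely many $P$-orbits of pieces, and $\partial Y$ is $P_Y$-finite, where $P_Y$ is the stabiliser of $Y$ in $P$. Moreover, $Y$ lies in $C$ or in $G\setminus C$, so its complement is not thin. By \eqref{H}, if $P_Y$ is thin, then $Y$ is $P$-finite.

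(a) Suppose that $P\cap C$ is thin. Then $Ps\cap C$ is thin for every $s\in G$, so every $P$-finite subset of $C$ is thin. For a piece $Y\subset C$, this applies to the $P_Y$-orbit of a point of $Y$. Hence $P_Y$ is thin and $Y$ is $P$-finite. It follows that $C$ is $P$-finite, hence thin, a contradiction. The case of $P\setminus C$ is symmetric.

(b) Suppose that $P\simeq\Z^m$. By (a), $m\geq1$ and the boundary of $P\cap C$ in $P$ coarsely separates $P$. By Lemma~\ref{lem:euclid}, the infinite-index subgroups of $P$ are thin. If $P_Y$ had finite index in $P$ for some piece $Y$, say with $Y\subset C$, then $P\setminus C$ would lie in a neighbourhood of $\partial C$, contradicting (a). So all the $P_Y$ are thin, all the pieces are $P$-finite, and $P$ has finite index in $G$. But then $\Z^{m-1}\leq P$ contradicts \eqref{H}.

(c) The cut $C\triangle tC$ has $P$-finite boundary, and its intersection with $P$ is the thin set $P\cap(C\triangle Ct)$. By (a), it is not essential. Its complement is not thin, because $P$ is not thin. So it is thin.
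\end{proof}

Consider the pairs $(P,\rho)$, where $P\leq G$ and where $\rho:G\to A(\Lambda)$ is a morphism to a right-angled Artin group, such that some essential cut has $P$-finite boundary and such that $P\cap\ker\rho$ is abelian. The group $G$ with its given embedding is such a pair. Fix a pair for which $|V(\Lambda)|$ is minimal, and set
$$N:=P\cap\ker\rho,\qquad Q:=P/N.$$
We identify $Q$ with $\rho(P)\leq A(\Lambda)$.

\begin{prop}\label{prop:minimal}
The following assertions hold.
\begin{itemize}
\item[(a)] $N$ is thin and central in $P$. For every spray and every essential cut $C$ with $P$-finite boundary, $N$ preserves $C^\circ$.
\item[(b)] $\Lambda$ has at least two vertices and is not a join.
\item[(c)] If $P'\leq P$ and $\rho(P')$ lies in a proper parabolic subgroup, then no essential cut has $P'$-finite boundary.
\item[(d)] Every abelian subgroup of $G$ of rank $\rk(N)+1$ is thin.
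\end{itemize}
\end{prop}

\begin{proof}
(a) The subgroup $N$ is central by (R1), so it preserves $C^\circ$ by Lemma~\ref{lem:restrict}(c). It is thin because it has an orbit in $\partial C^\circ$.

(b) Since $P$ is not abelian, it is not solvable, so $A(\Lambda)$ is not abelian. Suppose that $\Lambda$ is a join $\Lambda_1\ast\Lambda_2$, and write $\rho=(\rho_1,\rho_2)$. By minimality, the normal subgroups $K_i:=P\cap\ker\rho_i$ are not abelian. If $x\in K_1$ and $y\in K_2$, then $\rho(x)$ and $\rho(y)$ commute, so $\langle x,y\rangle$ is metabelian, hence abelian. Lemma~\ref{lem:product} now contradicts Lemma~\ref{lem:restrict}(a).

(c) Otherwise, the subgroup $P'$ and the composition of $\rho$ with a retraction onto the parabolic subgroup would contradict minimality.

(d) Let $C$ be an $N$-invariant essential cut with $P$-finite boundary, and fix a finite presentation of $G$. Consider the smallest equivalence relation on $\delta C$ that identifies two edges whenever they lie in the same $N$-orbit or on the same $2$-cell of the Cayley complex. Every class is a $1$-cocycle modulo $2$, so it is of the form $\delta C_i$ for some $C_i\subset G$, unique up to complement.

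Suppose that the number of $N$-orbits in a class is uniformly bounded. A subgroup of index at most two in $N$ preserves $C_i$, so by \eqref{H} we may choose $C_i$ to be $N$-finite. Each class is of the form $pNS$, where $p\in P$ and $S$ is a set of edges in a fixed ball. So there are finitely many $C_i$ up to translation, and $C_i\subset(\partial C_i)^{+R}$ for a uniform $R$. The sum modulo $2$ of the $C_i$ is therefore locally finite and lies in $(\partial C)^{+R}$. It has the same coboundary as $C$, so it equals $C$ or $G\setminus C$. This is impossible since $C$ is essential.

Consequently, there is a constant $c$ such that, for every $r\geq1$, some ball of radius $cr$ contains $r$ edges of $\delta C$ in distinct $N$-orbits. These edges lie at bounded distance from $P$, and $N$ is central in $P$, so an element $t\in N$ moves them by at most $|t|+O(1)$. Thus a ball of radius $O(r)$ contains $r\,|N\cap B(1,r)|$ edges of $\delta C$. Hence $r^{\rk(N)+1}\preceq\sigma$.
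\end{proof}

\subsection{Halfspaces}

Fix $v\in V(\Lambda)$, and let $T_\Lambda$ be the Bass--Serre tree of $A(\Lambda)$ viewed as an HNN extension of $A(\Lambda\setminus\{v\})$. Its vertex stabilisers are proper parabolic subgroups. The group $G$ acts on $T_\Lambda$ through $\rho$, and it fixes no vertex by Proposition~\ref{prop:minimal}(c).

We replace $T_\Lambda$ with its resolution in the sense of Dunwoody (\cite{Dun}, \cite[Chapter~VI]{DD}). Take a finite triangular presentation of $G$ whose generators include generators of $N$, and map its Cayley complex equivariantly to $T_\Lambda$. The components of the preimages of the midpoints of edges are tracks, with cocompact stabilisers. They are dual to a $G$-tree $T$ without inversions, with finitely many orbits of edges, with \emph{finitely generated} edge stabilisers, and with an equivariant map $f:V(T)\to V(T_\Lambda)$. No track crosses an edge labelled by a generator of $N$, so $N$ fixes a vertex of $T$. These properties pass to the minimal subtree, so we assume that $T$ is minimal. The group $Q$ acts on the subtree $T^N$ fixed by $N$. Fix a vertex $o\in T^N$.

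For a non-empty set $\Phi\subset V(T)$, let $F(\Phi)$ be the pointwise stabiliser of $f(\Phi)$ in $A(\Lambda)$. By (R3), it is a proper parabolic subgroup, and it equals $F(\Phi_0)$ for some finite $\Phi_0\subset\Phi$. We have $F(g\Phi)=\rho(g)F(\Phi)\rho(g)^{-1}$, and $\rho(g)\in F(\Phi)$ whenever $g$ fixes $\Phi$ pointwise.

For an oriented edge $e$ of $T$, let $T_e$ be the half-tree that it points to. The corresponding \emph{halfspace} is $H_e:=\{x\in G\mid xo\in T_e\}$. We first choose a spray adapted to these halfspaces.

\begin{lemma}\label{lem:spray}
There exist a spray and a constant $r_1$ with the following property. Let $C$ be a balanced cut and let $\{x,y\}\in\delta C$. Let $\Sigma\subset G$ be the complement of the union of at most two halfspaces, whose half-trees lie at distance at least $r_1$ from $xo$ and $yo$. Then neither $\Sigma\cap C$ nor $\Sigma\setminus C$ is thin.
\end{lemma}

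\begin{proof}
Suppose first that $G$ fixes an end of $T$ or preserves a line. Let $\ell$ be the axis of a hyperbolic element $g$. For a subray $\gamma\subset\ell$, the parabolic subgroups $F(g^i\gamma)$, $i\in\Z$, are conjugate and totally ordered by inclusion, hence equal. So $F(\gamma)=F(\ell)$. For every $x\in G$, the lines $\ell$ and $x\ell$ share a ray, so $F(x\ell)=F(\ell)$. Thus $\rho(G)$ normalises $F(\ell)$, which is therefore trivial by (R3) and Proposition~\ref{prop:minimal}(b,c). Every element of the second derived subgroup of $G$ fixes a subray of $\ell$, so it lies in $\ker\rho$. Hence $P$ is solvable, a contradiction.

It follows that $G$ contains a free subgroup $\langle a,b\rangle$ of rank two acting freely on $T$ \cite{CM}. Let $\Theta_k$ be the set of positive words of length $2^k$ in $a,b$. The orbit map $\langle a,b\rangle\to T$ is a quasi-isometric embedding between trees. So, for $r_1$ large, two reduced words that send $o$ into the same half-tree at distance at least $r_1$ from $o$ have the same first three letters. Therefore $xg_k$ and $yg_k$ each lie outside $\Sigma$ with probability at most $1/4$. Say $x\in C$ and $y\notin C$. If $\Sigma\cap C$ were thin, we would have $h_C(x)\leq1/4$. If $\Sigma\setminus C$ were thin, we would have $h_C(y)\geq3/4$. Both are impossible since $C$ is balanced.
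\end{proof}

We use this spray from now on. By Proposition~\ref{prop:minimal}(a), there is an $N$-invariant essential balanced cut $C_0$ with $P$-finite boundary. Fix a ball $D_0\subset X$ centred at $1$, viewed as a connected subgraph, such that $D:=PD_0$ contains $\delta C_0$.

An edge $\{x,xs\}$ of $X$ lies in $\delta H_e$ exactly when $x^{-1}e$ lies on $[o,so]$. So $\delta H_e$ is $G_e$-finite, where $G_e$ is the stabiliser of $e$. Since $G_e$ is finitely generated, we can choose, equivariantly in $e$, a connected $G_e$-invariant $G_e$-finite subgraph $J_e\subset X$ containing $\delta H_e$. We call it a \emph{wall}. Each vertex of $X$ lies in $J_e$ for only finitely many $e$, and $J_e$ projects under $x\mapsto xo$ to a uniformly bounded neighbourhood of $e$. Since $T$ is minimal, $G_e$ has codimension one, so $J_e$ is not thin. Let $W_e$ be the union of $J_e$ with the subgraph induced by $H_e$. It is connected.

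\begin{prop}\label{prop:cap}
There is a constant $r_2$ with the following property. Let $C$ be an $N$-invariant balanced cut with $\delta C\subset D$, and let $e$ be an oriented edge of $T^N$. If the set of edges of $\delta C$ lying in $W_e$ is $N$-finite, then $d(xo,e)\leq r_2$ for every $x\in\partial C\cap H_e$.
\end{prop}

\begin{proof}
Let $\mathcal B_e$ be the Boolean algebra of $N$-invariant sets of vertices of $W_e$ whose coboundary in $W_e$ is an $N$-finite subset of $D$. If $U\in\mathcal B_e$ is disjoint from $J_e$, then its coboundaries in $W_e$ and in $X$ coincide, and its complement is not thin. So $U$ is $N$-finite by \eqref{H}. Therefore
\begin{equation}\label{eq:agree}
\text{two members of $\mathcal B_e$ that agree on $J_e$ differ by a thin set.}
\end{equation}

\begin{claim}\label{claim:access}
There is a constant $r$, independent of $e$, such that every member of $\mathcal B_e$ agrees on $J_e$ with a member of $\mathcal B_e$ whose coboundary in $W_e$ projects into the $r$-neighbourhood of $e$.
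\end{claim}

\begin{proof}[Proof of the claim]
If $J_e$ contains no edge of $D$, then every member of $\mathcal B_e$ agrees on $J_e$ with the empty set or with the whole of $W_e$. The other edges $e$ form finitely many $P$-orbits, so it suffices to treat a fixed $e$.

Let $\overline W$ be obtained from the quotient of $W_e$ by $N$ by contracting all the edges that do not come from $D$. Then $\mathcal B_e$ is the algebra of sets of vertices of $\overline W$ with finite coboundary. The torsion-free group $Q_e:=(P\cap G_e)/N$ acts on $\overline W$, freely on the edges. The image $\overline J$ of $J_e$ is connected. It has a finite number $m$ of $Q_e$-orbits of edges, because the intersection of a $P$-finite set with a $G_e$-finite set is $(P\cap G_e)$-finite. Let $\mathcal E$ be the nested generating family of $\mathcal B_e$ given by Theorem~\ref{thm:DD}. We show that the partitions of $V(\overline J)$ induced by the members of $\mathcal E$ form finitely many $Q_e$-orbits.

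Let $\mathcal F\subset\mathcal E$ be a finite union of orbits of sets that induce non-trivial partitions of $V(\overline J)$. Each edge of $\overline W$ lies in the coboundaries of only finitely many members of $\mathcal F$. So $\mathcal F$ is dual to a $Q_e$-tree $\mathcal T$, with an equivariant map $V(\overline W)\to V(\mathcal T)$ under which the half-trees pull back to the members of $\mathcal F$ and their complements. An edge stabiliser of $\mathcal T$ preserves a finite non-empty set of edges of $\overline W$, so it is trivial.

Colour the vertices of $\mathcal T$ that come from $V(\overline J)$. They form at most $m+1$ orbits. Killing their stabilisers turns $Q_e$ into a quotient of $\pi_1(\overline J/Q_e)$, hence into a group generated by $m$ elements. This group is also the free product of $\pi_1(\mathcal T/Q_e)$ with the groups of the uncoloured vertices of $\mathcal T/Q_e$. By Grushko's theorem, the finite graph $\mathcal T/Q_e$ has first Betti number at most $m$, and at most $m$ of its uncoloured vertices carry a non-trivial group. An uncoloured vertex with trivial group is not a leaf, since every edge of $\mathcal T$ has coloured vertices on both sides.

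Hence $\mathcal T/Q_e$ is a union of arcs, whose number is bounded in terms of $m$, and whose interior vertices are uncoloured, have valence two and carry the trivial group. All the edges along a lift of such an arc induce the same partition of $V(\overline J)$. So the number of orbits of partitions induced by $\mathcal F$ is bounded independently of $\mathcal F$, as required.

Choose a finite union of orbits $\mathcal E_0\subset\mathcal E$ that realises all these partitions. Every member of $\mathcal B_e$ agrees on $J_e$ with a Boolean combination of members of $\mathcal E_0$. The coboundary of this combination lies in the union of the coboundaries of the members of $\mathcal E_0$. This union is $G_e$-finite, so it projects into a bounded neighbourhood of $e$.
\end{proof}

Apply the claim to $C\cap W_e$, and let $U$ be the resulting set. By \eqref{eq:agree}, $U$ differs from $C\cap W_e$ by a thin set. Let $x\in\partial C\cap H_e$, and let $e'$ be a middle edge of the segment from $e$ to $xo$, oriented towards $xo$. If $d(xo,e)$ is large enough, then $W_{e'}$ is a connected subgraph of $W_e$ that avoids the coboundary of $U$. So $H_{e'}\cap C$ or $H_{e'}\setminus C$ is thin. For $d(xo,e)$ large enough, this contradicts Lemma~\ref{lem:spray} with $\Sigma=H_{e'}$.
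\end{proof}

\subsection{Repetitive cuts}

For an $N$-invariant cut $C$ with $\delta C\subset D$, set
$$Z(C):=\{q\in Q\mid qD_0\text{ contains an edge of }\delta C\}.$$
Here and below, $qD_0$ denotes the union of the translates of $D_0$ by the lifts of $q$ to $P$.

Consider the closure of the orbit $PC_0$ in $2^G\setminus\{\emptyset,G\}$. Its members are $N$-invariant balanced essential cuts with coboundary in $D$. Each of its non-empty closed $Q$-invariant subsets meets the compact open subset defined by $1\in Z(C)$. By Zorn's lemma, it contains a minimal non-empty closed $Q$-invariant subset $\mathcal M$.

\begin{lemma}\label{lem:repetitive}
Let $C\in\mathcal M$ and let $S\subset Z(C)$ be finite. There is a finite set $R\subset Q$ such that, for every $z\in Z(C)$, some $q\in zR$ satisfies $qS\subset Z(C)$.
\end{lemma}

\begin{proof}
The set $\{C'\in\mathcal M\mid S\subset Z(C')\}$ is open and non-empty, so its translates cover $\mathcal M$. Its translates by some finite set $R$ cover the compact set $\{C'\in\mathcal M\mid 1\in Z(C')\}$, which contains $z^{-1}C$.
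\end{proof}

For $S\subset Q$ and $r\geq1$, let $\core_r(S)$ be the set of vertices of $T^N$ that lie on a segment between two points of $So$, at distance at least $r$ from both.

\begin{lemma}\label{lem:core}
Let $C\in\mathcal M$. The set $Z(C)o$ is unbounded and, for every $r\geq1$, there is a finite set $S\subset Z(C)$ such that $F(\core_r(S))=1$.
\end{lemma}

\begin{proof}
Write $Z=Z(C)$. For a finite set $S\subset Z$, the elements $q\in Q$ with $qS\subset Z$ cannot all lie in one proper parabolic subgroup $\Pi$. Indeed, Lemma~\ref{lem:repetitive} would give $Z\subset(Q\cap\Pi)R^{-1}$, contradicting Proposition~\ref{prop:minimal}(c).

If $Zo$ is bounded, take $S$ such that $So$ is a pair realising its diameter. All such pairs have the same midpoint. So the elements $q$ with $qS\subset Z$ fix a common vertex $u$, and they lie in $F(\{u\})$. This is impossible.

Thus $\core_r(Z)$ is not empty. Choose a finite set $S\subset Z$ such that $F:=F(\core_r(Z))$ equals $F(\core_r(S))$. If $qS\subset Z$, then $F\subset qFq^{-1}$, so $q$ normalises $F$ by (R3). Hence the normaliser of $F$ is not a proper parabolic subgroup. Since $\Lambda$ is not a join, $F=1$.
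\end{proof}

Let $\Xi$ be the set of vertices and ends of $T^N$. Orienting all the edges towards a given $\xi\in\Xi$ identifies $\Xi$ with the set of orientations of $T^N$ in which every vertex has at most one outgoing edge. This makes $\Xi$ a compact metrisable $Q$-space. Set $\Omega:=\mathcal M\times\Xi$. It is covered by the translates of the compact open set $\Omega_1:=\{(C,\xi)\mid1\in Z(C)\}$.

\begin{lemma}\label{lem:measure}
There is a $Q$-invariant Radon measure $\mu$ on $\Omega$ with $\mu(\Omega_1)=1$.
\end{lemma}

\begin{proof}
For $q\in Q$, let $|q|$ be the least length in $G$ of a lift of $q$. Fix $\omega=(C,\xi)\in\Omega$ and set $Z_n:=\{z\in Z(C):|z|\leq n\}$. Since $\partial C$ is thin, $|Z_n|$ grows subexponentially. So there are integers $n_k\to\infty$ with $|Z_{n_k+k}|/|Z_{n_k-k}|\to1$. Define measures $\mu_n$ by
$$\mu_n(\varphi):=\frac1{|Z_n|}\sum_{|q|\leq n}\varphi(q^{-1}\omega).$$
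Note that $q^{-1}\omega\in s\Omega_1$ exactly when $qs\in Z(C)$. Hence $\mu_n(\Omega_1)=1$ and $\mu_n(s\Omega_1)\leq|Z_{n+|s|}|/|Z_n|$. Moreover, if $\varphi$ is supported in $s\Omega_1$ and $t\in Q$, then
$$|\mu_n(\varphi\circ t^{-1})-\mu_n(\varphi)|\leq\|\varphi\|_\infty\frac{|Z_{n+j}|-|Z_{n-j}|}{|Z_n|},\qquad j:=|s|+|t|.$$
So a subsequence of $(\mu_{n_k})$ converges vaguely to a measure as required.
\end{proof}

Invariance yields the mass transport principle. If $m:\Omega\times Q\times Q\to[0,\infty]$ is Borel and invariant under the diagonal action of $Q$, then $m(\omega,1,y)=m(y^{-1}\omega,y^{-1},1)$, and therefore
\begin{equation}\label{eq:MT}
\int\sum_{y\in Q}m(\omega,1,y)\,d\mu=\int\sum_{x\in Q}m(\omega,x,1)\,d\mu.
\end{equation}

Fix $\omega=(C,\xi)\in\Omega$ and a vertex $u\neq\xi$ of $T^N$. Let $[u,\xi]$ be the segment or ray from $u$ to $\xi$, let $e(u)$ be its first edge oriented towards $u$, and set $T_u:=T_{e(u)}$. We say that $u$
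\begin{itemize}
\item is \emph{rigid} if $F([u,\xi])=1$;
\item is \emph{heavy} if $zo\in T_u$ for infinitely many $z\in Z(C)$;
\item is \emph{$r$-deep} if $zo\in T_u$ and $d(u,zo)\geq r$ for some $z\in Z(C)$.
\end{itemize}

\begin{lemma}\label{lem:fibres}
For each $\omega=(C,\xi)$, let $\psi_\omega$ be a map from a subset of $Z(C)$ to the set of rigid vertices. Assume that $\psi_\omega$ depends on $\omega$ in a Borel and $Q$-equivariant way. Then $\psi_\omega$ has finite fibres for almost every $\omega$.
\end{lemma}

\begin{proof}
Choose a representative in each $Q$-orbit of finite oriented segments $\gamma\subset T^N$ with $F(\gamma)=1$. Such a segment has trivial stabiliser in $Q$. If $u$ is rigid, then the shortest initial segment $\gamma$ of $[u,\xi]$ with $F(\gamma)=1$ is the translate of its representative by a unique $\phi_\omega(u)\in Q$. This element depends equivariantly on $(\omega,u)$.

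Set $m(\omega,x,y)=1$ if $\phi_\omega(\psi_\omega(x))$ is defined and equals $y$, and $m(\omega,x,y)=0$ otherwise. The left-hand side of \eqref{eq:MT} is at most $\mu(\Omega_1)=1$. So the fibre of $\phi_\omega\circ\psi_\omega$ over $1$ is finite almost everywhere. By invariance, the same holds for all the fibres.
\end{proof}

\begin{lemma}\label{lem:heavy}
For almost every $\omega=(C,\xi)$:
\begin{itemize}
\item[(a)] for every rigid vertex $u$, the set $zD_0$ meets $J_{e(u)}$ for only finitely many $z\in Z(C)$;
\item[(b)] there exists a heavy rigid vertex.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $zD_0$ meets $J_{e(u)}$, then $z^{-1}e(u)$ is one of the finitely many edges whose wall meets $D_0$. So $u=zw$ for some $w$ in a fixed finite set of vertices of $T^N$. For each such $w$, apply Lemma~\ref{lem:fibres} to the map $z\mapsto zw$, defined whenever $zw$ is rigid.

(b) Write $Z=Z(C)$. Every vertex of $\core_r(Z)$ other than $\xi$ is $r$-deep, since at most one direction at this vertex leads to $\xi$. As $Zo$ is unbounded, $r$-deep vertices exist for all $r$. Let $k(r)$ be the least rank of $F([u,\xi])$ among the $r$-deep vertices $u$. This function is non-decreasing and bounded, so it takes a constant value $k$ for all $r\geq r_0$, where $r_0\geq1$. We show that $k=0$.

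Let $S$ be given by Lemma~\ref{lem:core} for $r_0$, and let $R$ be given by Lemma~\ref{lem:repetitive} for $S$. Take $r\geq r_0$ larger than the distance from $o$ to any vertex of the finite set $R\core_{r_0}(S)$. Let $u$ be an $r$-deep vertex such that $F([u,\xi])$ has rank $k$, and let $z\in Z$ witness that $u$ is $r$-deep. Choose $q\in zR$ with $qS\subset Z$. Every $w\in q\core_{r_0}(S)$ lies in $T_u$ and is $r_0$-deep. So $F([w,\xi])$ is contained in $F([u,\xi])$ and has rank at least $k$, and these two groups are equal. Therefore
$$F([u,\xi])\subset F(q\core_{r_0}(S))=1.$$

Thus there are $r$-deep rigid vertices for every $r$. Suppose that such a vertex $u$ is not heavy. An edge of $\delta C$ in $W_{e(u)}$ lies in $zD_0$ for some $z\in Z$. Since $D_0$ is connected and contains $1$, either $zo\in T_u$ or $zD_0$ meets $J_{e(u)}$. By (a), these edges form an $N$-finite set. For $r$ large, this contradicts Proposition~\ref{prop:cap}.
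\end{proof}

\subsection{Proof of Theorem~\ref{thm:closing}}\label{sec:closing}

\begin{proof}[Proof of Theorem~\ref{thm:closing}]
For almost every $(C,\xi)$ and every rigid vertex $u$, the edges of $\delta C$ in the connected graph $J_{e(u)}$ form finitely many $N$-orbits. So there are only countably many possibilities for the pattern $C\cap J_{e(u)}$. By Lemma~\ref{lem:heavy}(b), we can therefore fix a finite segment $\gamma\subset T^N$ of positive length with $F(\gamma)=1$, starting at a vertex $\bar u$, a pattern $\bar C$, and an element $s\in Q$, such that
$$\mathcal U:=\left\{(C,\xi)\in s\Omega_1\ \middle|\ \begin{array}{l}[\bar u,\xi]\text{ begins with }\gamma,\\ \bar u\text{ is heavy, and }C\cap J_{e(\bar u)}=\bar C\end{array}\right\}$$
has positive measure. Its measure is also finite.

Given $\omega\in\Omega$, call \emph{marked} the vertices $q\bar u$ such that $q^{-1}\omega\in\mathcal U$. A marked vertex is rigid and heavy. It determines $q\gamma$, hence also $q$. The \emph{parent} of a marked vertex $u$ is the first marked vertex after $u$ on $[u,\xi]$, if there is one; we then call $u$ a \emph{child} of this vertex.

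\begin{claim}\label{claim:child}
For almost every $\omega=(C,\xi)$, every marked vertex $u$ has exactly one child $u'$, and $zo\in T_u\setminus T_{u'}$ for only finitely many $z\in Z(C)$.
\end{claim}

\begin{proof}[Proof of the claim]
Send $z\in Z(C)$ to the first marked vertex on $[zo,\xi]$, when there is one. By Lemma~\ref{lem:fibres}, this map has finite fibres almost everywhere. Since marked vertices are heavy, each of them has at least one child.

Now set $m(\omega,x,y)=1$ if $x^{-1}\omega,y^{-1}\omega\in\mathcal U$ and $y\bar u$ is the parent of $x\bar u$, and $m(\omega,x,y)=0$ otherwise. By \eqref{eq:MT}, the integral over $\mathcal U$ of the number of children of $\bar u$ is at most $\mu(\mathcal U)<\infty$. So, almost everywhere, every marked vertex has exactly one child. The elements $z$ with $zo\in T_u\setminus T_{u'}$ then form the fibre over $u$ of the previous map.
\end{proof}

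Fix $(C,\xi)\in\mathcal U$ satisfying Claim~\ref{claim:child} and Lemma~\ref{lem:heavy}(a). Set $u_0:=\bar u$, let $u_{i+1}$ be the child of $u_i$, and write $e_i:=e(u_i)$. Since all the $u_i$ are heavy, there is an edge $\{x_0,y_0\}\in\delta C$ whose endpoints project into $T_{u_0}$, at distance at least $r_1$ from $u_0$. Choose $n$ so large that $T_{u_n}$ lies at distance at least $r_1$ from $x_0o$ and $y_0o$, and that no edge of $X$ joins $H_{e_n}$ to $G\setminus H_{e_0}$. Set
$$\Sigma:=H_{e_0}\setminus H_{e_n}.$$
By Lemma~\ref{lem:spray}, neither $\Sigma\cap C$ nor $\Sigma\setminus C$ is thin. Moreover, the edges of $\delta C$ with an endpoint in $\Sigma$ form an $N$-finite set. Indeed, such an edge lies in $zD_0$ for some $z\in Z(C)$, and either $zo\in T_{u_0}\setminus T_{u_n}$ or $zD_0$ meets $J_{e_0}\cup J_{e_n}$.

Since $u_0$ and $u_n$ are marked, there is $g\in P$ such that
\begin{equation}\label{eq:match}
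ge_0=e_n\qquad\text{and}\qquad g(C\cap J_{e_0})=C\cap J_{e_n}.
\end{equation}
The element $g$ is hyperbolic on $T$ and its axis contains $e_0$, so the sets $g^i\Sigma$, $i\in\Z$, partition $G$. The group $E:=N\times\langle g\rangle$ is thin by Proposition~\ref{prop:minimal}(d), and it preserves
$$C':=\bigcup_{i\in\Z}g^i(C\cap\Sigma).$$

Let us check that $\delta C'$ is $E$-finite. Up to a power of $g$, an edge of $X$ is of the form $\{x,y\}$ with $x\in\Sigma$ and $y\in\Sigma\cup g\Sigma$. The sets $C$ and $C'$ agree on $\Sigma$. If $y\in g\Sigma$, then $y\in J_{e_n}$, and \eqref{eq:match} gives
$$y\in C'\iff g^{-1}y\in C\iff y\in C.$$
So in both cases $\{x,y\}$ lies in $\delta C'$ exactly when it lies in $\delta C$. As observed above, such edges form an $N$-finite set.

Finally, $C'$ contains $\Sigma\cap C$ and its complement contains $\Sigma\setminus C$. Neither is thin, so neither is $E$-finite. Thus $E$ is a thin subgroup of codimension one, which contradicts \eqref{H}.
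\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:QI}]
Let $G_0$ be a finite-index subgroup of $G$ that embeds into a right-angled Artin group. The edge group of a virtual splitting has codimension one, so (iii) implies (ii). By (R2), an abelian subgroup of $G$ of rank $n$ has growth of order $r^n$ in $G$. So (ii) implies (i), and the last assertion of the theorem holds.

Let $\mathcal Z$ be a coarsely separating family of subexponential growth, and take $\sigma:=V_{\mathcal Z}$. The group $G_0$ is coarsely separated by a family of equivalent growth. By Theorem~\ref{thm:closing}, it has a codimension-one subgroup $E\simeq\Z^k$ with $r^k\preceq V_{\mathcal Z}$. By (R2) and Theorem~\ref{thm:scott}, a finite-index subgroup of $G_0$ splits over $E$. This proves (iii). It also gives the lower bound, since $k\geq n$.

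The least rank $n$ is thus the least degree of polynomial growth of a coarsely separating family, which is a quasi-isometry invariant. The corollary follows.
\end{proof}

\section{Coarse separation in graph products}

In this section, we prove Theorem~\ref{thm:GP}. We begin with finite vertex groups, and then show how to reduce to that case. Recall that, for the union of generating sets of the vertex groups, the subgroups $\langle\Lambda\rangle\leq\Gamma\mathcal G$ are isometrically embedded retracts.

\subsection{Finite vertex groups}

\begin{prop}\label{prop:finite}
Assume that the groups in $\mathcal G$ are finite and that $\Gamma$ is not small. If $\Gamma\mathcal G$ is coarsely separable by a family of subexponential growth, then $\Gamma$ is separated by a small subgraph.
\end{prop}

We use the algebraic torus theorem \cite{DS}: a finitely generated group with a virtually polycyclic subgroup of codimension one is virtually polycyclic, or splits over a virtually polycyclic subgroup, or surjects with virtually polycyclic kernel onto a non-elementary discrete group of isometries of $\mathbb H^2$.

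\begin{proof}
The group $G:=\Gamma\mathcal G$ is finitely presented and virtually special \cite{Kim}. By Theorem~\ref{thm:main}, the algebraic torus theorem applies to it. Since $\Gamma$ is not small, $G$ retracts onto a free product $G_1\ast G_2$ with $|G_1|\geq2$ and $|G_2|\geq3$. Such a free product has no non-trivial virtually polycyclic normal subgroup. So the first alternative is excluded.

In the third alternative, the discrete group still surjects onto $G_1\ast G_2$, so it acts on a tree without a fixed point. Pulling back the midpoints of edges under a generic equivariant map from $\mathbb H^2$ shows that it splits over a finite or two-ended subgroup. In all cases, therefore, $G$ acts on a tree without inversions, without a fixed point, and with virtually polycyclic edge stabilisers.

We conclude with a standard argument (compare \cite{MT}). Each $G_v$ fixes a non-empty subtree, and the subtrees of adjacent vertices intersect. By the Helly property, there are $u,w\in V(\Gamma)$ with disjoint subtrees. Let $e$ be an edge between these subtrees, and let $\Lambda$ be induced by the vertices $v$ such that $G_v$ fixes $e$. Then $\Lambda$ separates $u$ from $w$. The group $\langle\Lambda\rangle$ contains no non-abelian free subgroup, so $\Lambda$ is small.
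\end{proof}

\subsection{Changing the vertex groups}

In the next two lemmas, $G=\Gamma\mathcal G$ has exponential growth and is coarsely separable by a family of subexponential growth. By Proposition~\ref{prop:dictionary}, it has an essential cut $C$ for some gauge.

\begin{lemma}\label{lem:exp}
Assume that $G_v$ and $K:=\langle\link(v)\rangle$ both have exponential growth. Let $G'$ be obtained by replacing $G_v$ with any non-trivial finitely generated group $G'_v$. Then $G'$ is coarsely separable by a family of subexponential growth.
\end{lemma}

\begin{proof}
Take a spray in $G_v$. By Lemma~\ref{lem:h}(c), $C^\circ$ is a union of left cosets of $K$. For $s\in G_v$, so is the thin set $C^\circ\triangle C^\circ s$, which is therefore empty. Set $M:=\langle\Gamma\setminus\{v\}\rangle$. Since $M$ and $G_v$ generate $G$, some left coset of $M$ meets both $C^\circ$ and its complement. After translating, $U:=C^\circ\cap M$ is a non-empty proper subset of $M$. It is a union of left cosets of $K$, and its boundary in $M$ is thin.

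Consider the Bass--Serre tree of $G'=M\ast_K(K\times G'_v)$. For $g\in G'$, let $p(g)\in M/K$ be the first edge of the geodesic that starts at the vertex $M$ and ends with the edge $gK$. Set $C':=\{g\in G'\mid p(g)\subset U\}$. The map $p$ takes the same value at both ends of every edge of the Cayley graph that is not contained in $M$. So $\partial C'$ is the boundary of $U$ in $M$, and it is thin. Both $C'$ and its complement contain a coset of $K$, so $C'$ is an essential cut.
\end{proof}

\begin{lemma}\label{lem:subexp}
Assume that $G_v$ is infinite and has subexponential growth. Let $G'$ be obtained by replacing $G_v$ with $G'_v:=\Z_2\ast\Z_2$. Then $G'$ is coarsely separable by a family of subexponential growth.
\end{lemma}

\begin{proof}
The group $G_v$ has at most two ends. By a theorem of Seward \cite{Sew}, every infinite finitely generated group with finitely many ends has a locally finite Cayley graph with a bi-infinite Hamiltonian path. Hence there is a Lipschitz bijection $\theta_v:G'_v\to G_v$ with $\theta_v(1)=1$. Applying $\theta_v$ to the $v$-syllables of reduced words defines a bijection $\theta:G'\to G$, by the normal form theorem for graph products.

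Let $s$ be a generator of a vertex group $G'_u$ of $G'$. Any $g\in G'$ can be written as $g_0x$, where $x\in G'_u$ and no reduced word for $g_0$ ends in $G'_u$. Then $\theta(g)=\theta(g_0)\theta(x)$ and $\theta(gs)=\theta(g_0)\theta(xs)$. So $\theta$ is $L$-Lipschitz for some $L$.

Set $C':=\theta^{-1}(C)$. We have $\theta(\partial C')\subset(\partial C)^{+L}$. Since $\theta$ is injective and Lipschitz, $\partial C'$ has subexponential growth. Since $\theta$ is surjective and Lipschitz, both $C'$ and its complement contain points arbitrarily far from $\partial C'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GP}}

\begin{proof}[Proof of Theorem~\ref{thm:GP}]
Set $G:=\Gamma\mathcal G$. In case (a), the family of all spheres has subexponential growth and coarsely separates $G$. In case (b), $G$ splits over an undistorted subgroup of subexponential growth. In case (c), we multiply the members of a separating family of $G_v$ by the other direct factor.

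Conversely, assume that $G$ is coarsely separable by a family of subexponential growth and that (a), (b) and (c) all fail. Then $G$ is infinite, so $\Gamma$ is not small. Hence $G$ has exponential growth, and it has an essential cut $C$.

We first show that, if $G_v$ has exponential growth, then $\link(v)$ is not small. Otherwise, since (b) fails, $G=G_v\times\langle\link(v)\rangle$. For a spray in $G_v$, Lemma~\ref{lem:h}(c) gives $C^\circ=U\times\langle\link(v)\rangle$ with $U\subset G_v$. The set $U$ is a non-empty proper balanced cut of $G_v$, so it is essential, and (c) holds. This is a contradiction.

By Lemma~\ref{lem:exp}, we may therefore replace the vertex groups of exponential growth, one at a time, with $\Z_2\ast\Z_2\ast\Z_2$. By Lemma~\ref{lem:subexp}, we may replace the other infinite vertex groups with $\Z_2\ast\Z_2$. None of these changes affects which subgraphs of $\Gamma$ are small. The resulting group is a graph product of finite groups over a graph $\Gamma'$, obtained from $\Gamma$ by replacing some vertices with two or three pairwise non-adjacent copies having the same neighbours.

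By Proposition~\ref{prop:finite}, $\Gamma'$ has a small separating subgraph $\Lambda'$. Choose it minimal under inclusion. Then every vertex of $\Lambda'$ has a neighbour in each component of $\Gamma'\setminus\Lambda'$. The same is true of the other copies of this vertex, which must therefore lie in $\Lambda'$. So $\Lambda'$ is the preimage of a small subgraph $\Lambda\leq\Gamma$.

Since (b) fails, $\Gamma\setminus\Lambda$ is connected. Its preimage in $\Gamma'$ is disconnected, so it consists of a single vertex $v$. By the previous paragraph, $\Lambda=\link(v)$. As this link is small, $G_v$ has subexponential growth. Hence $\Gamma=\{v\}\ast\Lambda$ is small, a contradiction.
\end{proof}

\end{document}
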